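\documentclass[reqno,11pt]{amsart}

\makeatletter
\let\origsection=\section
\def\section{\@ifstar{\origsection*}{\mysection}}
\def\mysection{\@startsection{section}{1}\z@{.7\linespacing\@plus\linespacing}{.5\linespacing}{\normalfont\scshape\centering\S}}
\makeatother

\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\down}[1]{\lceil #1\rceil}
\newcommand{\up}[1]{\lfloor #1\rfloor}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A short proof for Pitz's obstruction to normal spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pitz constructed a connected graph of size $\aleph_1$ that has no normal spanning tree, although it has no $(\aleph_0,\aleph_1)$-graph and no Aronszajn-tree graph as a minor.

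We give a simpler proof of this theorem. One observation excludes both kinds of minor: every uncountable minor of Pitz's graph falls into uncountably many components when a suitable finite set of vertices is deleted. We also reprove his theorem on obstructions of larger cardinality, without building trees by transfinite recursion.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{normal spanning tree} of a graph $G$ is a rooted spanning tree in whose tree order any two adjacent vertices of $G$ are comparable. A \emph{minor} $H$ of $G$ is given by disjoint, non-empty, connected \emph{branch sets} $V_x\subseteq V(G)$, one for each $x\in V(H)$, such that $G$ has an edge between $V_x$ and $V_y$ for every edge $xy$ of $H$. Branch sets may be infinite. Halin \cite{Halin} noted that connected minors inherit the existence of a normal spanning tree, and asked which minors have to be excluded.

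Diestel and Leader \cite{DL} proposed two classes. An \emph{$(\aleph_0,\aleph_1)$-graph} is a bipartite graph with sides $A$ of size $\aleph_0$ and $B$ of size $\aleph_1$, in which each vertex of $B$ has infinitely many neighbours. An \emph{Aronszajn-tree graph} is a $T$-graph (see Section~\ref{sec:prelim}) for an uncountable order tree $T$ whose levels and chains are all countable.

Pitz \cite[Theorem~3.1]{Pitz} showed that these two classes do not suffice. He also showed that, consistently, there are obstructions of every regular uncountable size all of whose smaller connected minors have normal spanning trees \cite[Theorem~5.1]{Pitz}. For the corrected characterisation, see \cite{PitzHalin} together with \cite{Woj}.

In Section~\ref{sec:main} we give a short proof of the first theorem, for all the graphs that Pitz considers. The only result it quotes is Fodor's lemma. Its main step is to replace the two separate analyses of minors in \cite{Pitz} by a single count of components. Section~\ref{sec:discussion} compares the proofs and records which ingredients are borrowed. In Section~\ref{sec:kappa} we prove the second theorem.

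\section{Preliminaries}\label{sec:prelim}

For a subgraph $D$ of a graph, $N(D)$ denotes the set of its neighbours outside $D$. Given a minor $H$ of $G$ and a connected $D\subseteq H$, we write $V_D=\bigcup_{x\in D}V_x$. This set is connected in $G$.

\subsection{Order trees and $T$-graphs}

An \emph{order tree} is a partial order $T$ with a least element, the \emph{root}, in which every set $\down t=\{u: u\leq t\}$ is well-ordered. We put $\up t=\{u:u\geq t\}$. The \emph{height} of $t$ is the order type of $\down t\setminus\{t\}$, and the points of a given height form a \emph{level}. The \emph{successors} of $t$ are the minimal points strictly above $t$. A rooted graph-theoretic tree is an order tree in which $u\leq t$ means that $u$ lies on the path from the root to $t$. There, every $\down t$ is finite.

A \emph{$T$-graph} is a graph on $T$ in which adjacent vertices are comparable, and in which, whenever $u<t$, the vertex $t$ has a neighbour $v$ with $u\leq v<t$. Every vertex other than the root has a lower neighbour, so $T$-graphs are connected. In a $T$-graph,
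\begin{equation}\label{cone}\tag{$*$}
\text{a connected set that meets $\up t$ and has no vertex $v<t$ is contained in $\up t$.}
\end{equation}
Indeed, if $u\in\up t$ has a neighbour $v\notin\up t$, then $v$ and $t$ both lie in the chain $\down u$, so $v<t$.

\subsection{Stationary sets and Fodor's lemma}

A subset of a limit ordinal $\ell$ is a \emph{club} if it is closed and unbounded in $\ell$, and is \emph{stationary} if it meets every club. Stationary subsets of a regular uncountable cardinal $\kappa$ are unbounded, and hence have size $\kappa$.

\begin{lemma}[Fodor; see {\cite[\S III.6]{Kunen}}]
Let $S$ be stationary in a regular uncountable cardinal $\kappa$. Every map $h\colon S\to\kappa$ with $h(s)<s$ for all $s\in S$ is constant on a stationary set.
\end{lemma}

\section{The obstruction of size $\aleph_1$}\label{sec:main}

We recall the construction from \cite{Pitz}, whose underlying family of sequences goes back to Stone \cite{Stone}. Let $\kappa$ be a regular uncountable cardinal, and let $S\subseteq\kappa$ consist of limit ordinals of cofinality $\omega$. For each $s\in S$ fix any sequence $f_s\colon\N\to s$ with supremum $s$. The order tree $T(S)$ consists of all finite sequences in $\kappa$ and the \emph{tops} $f_s$ for $s\in S$, ordered by extension. Let $G_\kappa(S)$ be an arbitrary $T(S)$-graph. Note that each top has infinitely many neighbours, all of them finite initial segments of it.

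\begin{theorem}[Pitz]\label{thm:main}
For every stationary set $S\subseteq\omega_1$ of limit ordinals, $G_{\omega_1}(S)$ has no normal spanning tree, and none of its minors is an $(\aleph_0,\aleph_1)$-graph or an Aronszajn-tree graph.
\end{theorem}

Say that a graph \emph{shatters} if deleting some finite set of vertices leaves uncountably many components. Since the graphs in both classes are uncountable, the theorem is immediate from Lemmas~\ref{lem:nonst}, \ref{lem:shatter} and~\ref{lem:noshatter}.

\begin{lemma}\label{lem:nonst}
If $S\subseteq\kappa$ is stationary, then $G_\kappa(S)$ has no normal spanning tree.
\end{lemma}

\begin{proof}
In a normal spanning tree $R$, every vertex has only finitely many vertices below it. So each top $f_s$ has a neighbour $t_s$ above it in $R$, and the map $s\mapsto t_s$ is finite-to-one.

The finitely many entries of $t_s$ are smaller than some $h(s)<s$. By Fodor's lemma, $h$ takes the same value $i$ at $\kappa$ many $s$. But there are fewer than $\kappa$ finite sequences in $i$, so $s\mapsto t_s$ is not finite-to-one.
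\end{proof}

\begin{lemma}\label{lem:shatter}
Every uncountable minor of $G_{\omega_1}(S)$ shatters.
\end{lemma}

\begin{proof}
Let $H$ be a minor that does not shatter. Form a set $U$ by picking one vertex from each branch set, and let $W$ be the set of finite initial segments of members of $U$. We show that $U$ is countable.

Given $t\in W$, let $X$ be the finite set of vertices of $H$ whose branch sets meet $\down t$. For each of the countably many components $D$ of $H-X$, the set $V_D$ is connected and avoids $\down t$. By \eqref{cone}, it meets $\up{t'}$ for at most one successor $t'$ of $t$. These sets $V_D$ cover all but finitely many members of $U$, so $t$ has only countably many successors in $W$.

By induction on length, $W$ is therefore countable, and some $i<\omega_1$ bounds all entries of its members. Any top $f_s\in U$ then has $s=\sup f_s\leq i$. Thus $U$ lies in the countable set $W\cup\{f_s:s\in S,\ s\leq i\}$.
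\end{proof}

\begin{lemma}\label{lem:noshatter}
No $(\aleph_0,\aleph_1)$-graph and no Aronszajn-tree graph shatters.
\end{lemma}

\begin{proof}
Let $H$ be such a graph and let $X\subseteq V(H)$ be finite. It suffices to find a countable set that meets every component of $H-X$. In an $(\aleph_0,\aleph_1)$-graph the countable side $A$ will do, as every vertex of $B$ has a neighbour in $A\setminus X$.

In an Aronszajn-tree graph, choose $\beta<\omega_1$ above all heights of vertices in $X$. A vertex of height greater than $\beta$ has a lower neighbour of height at least $\beta$, which is not in $X$. So a vertex of least height in a component of $H-X$ has height at most $\beta$, and there are only countably many such vertices.
\end{proof}

\section{Discussion of Pitz's proof}\label{sec:discussion}

To rule out a normal spanning tree, Pitz thins out $S$ twice and then applies Fodor's lemma repeatedly, obtaining tops with more common neighbours than their level in the normal tree allows. The single application in Lemma~\ref{lem:nonst} is not a new idea. It adapts the argument by which Bowler, Carmesin, Komj\'ath and Reiher \cite[\S2]{BCKR} bound the colouring number of their obstructions of type~II. The link between those obstructions and the present graphs is made in \cite{PitzHalin}.

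The main saving concerns the minors. Pitz uses the structure theory of $T$-graphs to give each branch set a least element, and considers the first level containing uncountably many of these. He does this once for $(\aleph_0,\aleph_1)$-graphs, with separate cases for finite and infinite levels, and once more for Aronszajn-tree graphs. Lemma~\ref{lem:shatter} replaces all three arguments. It uses arbitrary representatives of the branch sets and never refers to the two classes. Two observations of Pitz remain: a countable subtree carries only countably many tops, and a bounded part of an Aronszajn-tree graph leaves only countably many components.

Similar counts of components occur elsewhere, in characterisations of Lindel\"of ray spaces \cite{PitzSpaces} and end spaces \cite{CDR}, and in Uhrik's description of Aronszajn trees by graphs \cite{Uhrik}.

\section{Obstructions of size $\kappa$}\label{sec:kappa}

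Call $S\subseteq\kappa$ \emph{non-reflecting} if $S\cap\ell$ is non-stationary in $\ell$ for every $\ell<\kappa$ of uncountable cofinality.

\begin{theorem}[Pitz]\label{thm:kappa}
Let $\kappa$ be regular and uncountable, and let $S\subseteq\kappa$ be a stationary set of ordinals of cofinality $\omega$. Then $G_\kappa(S)$ has no normal spanning tree. If $S$ is non-reflecting, then each of its connected minors of size less than $\kappa$ has one.

It is consistent with \textup{ZFC} that every regular uncountable $\kappa$ has such a non-reflecting stationary subset.
\end{theorem}

The proof in \cite{Pitz} builds normal trees along clubs by transfinite recursion. We only construct a finite-to-one map of the kind that Lemma~\ref{lem:nonst} rules out on the whole of $S$. This is a form of the standard argument for making ladders disjoint; compare Shelah \cite[\S2]{Shelah}.

\begin{lemma}\label{lem:choice}
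If $S$ is non-reflecting and $\ell<\kappa$, there is a finite-to-one map $s\mapsto t_s$ on $S\cap\ell$ such that each $t_s$ is a finite initial segment of $f_s$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. The case $\ell=0$ is trivial, and a successor step adds at most one point to the domain. For a limit $\ell$, take a club $C\subseteq\ell$ that contains $0$ and avoids $S$. If $\ell$ has countable cofinality, $0$ and a cofinal $\omega$-sequence of successor ordinals will do. For each $d\in C$, fix a map $s\mapsto t^d_s$ on $S\cap d$ by induction.

Every $s\in S\cap\ell$ lies strictly between two consecutive elements $c<d$ of $C$. Let $t_s$ be a finite initial segment of $f_s$ that extends $t^d_s$ and has an entry at least $c$. Its largest entry lies in $[c,d)$, so $t_s$ determines $d$. Hence all $s$ with $t_s=t$ have the same $d$ and satisfy $t^d_s\in\down t$, and there are only finitely many such $s$.
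\end{proof}

The next lemma is a variant of Jung's criterion \cite{Jung}, and we prove it by the greedy method of \cite{PitzUnified}. Its hypothesis resembles the vertex rankings used for the tree-depth of finite graphs.

\begin{lemma}\label{lem:rank}
Let $H$ be a connected graph whose vertices have ranks in $\N$, such that every non-empty connected subgraph has only finitely many vertices of least rank. Then $H$ has a normal spanning tree.
\end{lemma}

\begin{proof}
We grow rooted trees $R_0\subseteq R_1\subseteq\cdots$ in $H$ from a single vertex, keeping two properties. Adjacent vertices of $H$ that lie in $R_n$ are comparable in $R_n$, and $N(D)$ is a finite chain in $R_n$ for every component $D$ of $H-R_n$.

To obtain $R_{n+1}$, do the following for every such $D$. Let $x_D$ be the greatest element of $N(D)$, take a path $P_D$ in $D$ from a neighbour of $x_D$ to a vertex of least rank in $D$, and attach $P_D$ at $x_D$. All neighbours in $R_{n+1}$ of vertices of $D$ lie in the finite chain $N(D)\cup V(P_D)$, so both properties persist.

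It remains to see that $\bigcup_n R_n$ is spanning. If it misses a vertex $v$, let $D_n$ be the component of $H-R_n$ containing $v$. The least rank in $D_n$ is non-decreasing in $n$ and at most the rank of $v$, so it is eventually constant. From then on, the finite set of vertices of that rank in $D_n$ shrinks at every step, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
The first assertion is Lemma~\ref{lem:nonst}. Now let $S$ be non-reflecting, and let $H$ be a connected minor of size less than $\kappa$. As no two tops are adjacent, each branch set either contains a finite sequence or is a single top. By regularity, there is $\ell<\kappa$ with $s<\ell$ whenever $\{f_s\}$ is a branch set. Take $s\mapsto t_s$ from Lemma~\ref{lem:choice}.

For $x\in V(H)$, put $t(x)=t_s$ if $V_x=\{f_s\}$, and otherwise let $t(x)$ be a shortest sequence in $V_x$. The map $x\mapsto t(x)$ is finite-to-one. Let the rank of $x$ be the length of $t(x)$.

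Suppose that $x$ has the least rank $n$ in a connected subgraph $D\subseteq H$. Then $V_D$ meets $\up{t(x)}$ and contains no sequence shorter than $n$, so $V_D\subseteq\up{t(x)}$ by \eqref{cone}. For any $y\in D$ of rank $n$, the sequence $t(y)$ is the initial segment of length $n$ of a member of $V_D$, so $t(y)=t(x)$. There are only finitely many such $y$, and Lemma~\ref{lem:rank} gives a normal spanning tree of $H$.

For the consistency statement we use the same set-theoretic input as \cite{Pitz}. If $V=L$, then Jensen's principle $\square_\lambda$ holds for every uncountable cardinal $\lambda$, and it yields a non-reflecting stationary subset of $\lambda^+$ consisting of ordinals of cofinality $\omega$; see \cite{Jensen} and \cite[\S4]{Cummings}. In $\omega_1$, the set of all limit ordinals is such a set. Finally, if ZFC is consistent, it has a model of $V=L$ without inaccessible cardinals, and there every regular uncountable cardinal is a successor.
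\end{proof}

\section{A further remark on trees with tops}

Let $T$ consist of all finite sequences in $\kappa$ together with an arbitrary set $F$ of $\omega$-sequences in $\kappa$. Our arguments show that a $T$-graph has a normal spanning tree if and only if some finite-to-one map sends each member of $F$ to one of its finite initial segments. Necessity is the first paragraph of the proof of Lemma~\ref{lem:nonst}. Sufficiency is the rank argument for Theorem~\ref{thm:kappa}, with singletons as branch sets.

\end{document}
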